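\documentclass{appolb}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cad}{\chi_{\mathrm{ad}}}
\newcommand{\De}{\Delta_e}

\begin{document}
\title{Soft time-like strength in the sigma channel at the QCD critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether the sigma channel has a soft time-like component at the QCD critical point (CP). Truncated functional renormalization group flows suggest one, whereas mean-field theory and linearized hydrodynamics have none. We derive its existence from static Ising universality, ergodicity and exact commutators, with no truncation and no dynamic scaling hypothesis. At a generic CP, the zero-momentum spectral weight below a small frequency $\Omega$ is at least a constant times $\Omega^{0.093}$, down to $\Omega\sim\xi^{-1.89}$, where $\xi$ is the correlation length. At a CP with vanishing chemical potential the time-like weight diverges, and asymptotically all of it becomes soft. Adding dynamic scaling, we obtain the low-energy spectral function in terms of one complex heat capacity. The soft continuum has a flat dispersion, crosses the light cone and joins the phonon mode.
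\end{abstract}

\section{Introduction}

QCD matter is believed to undergo a first-order transition at large baryon density, along a line that terminates at a critical point (CP) of the three-dimensional Ising class \cite{FH}. The chiral susceptibility diverges there. Which excitations soften along with this divergence is a dynamical question.

The standard answer is due to Fujii and Ohtani \cite{FO} and to Son and Stephanov \cite{SS}. The condensate mixes with conserved densities, and the soft mode is a density fluctuation in the space-like region. At zero momentum the sigma channel shows only a massive or quickly relaxing mode. These conclusions about the sigma channel were reached in the random phase approximation and in linearized hydrodynamics. They remain the working picture in recent studies \cite{KK,PRS}.

Yokota, Kunihiro and Morita \cite{YKM} found something different with the functional renormalization group (FRG). In their calculation, time-like strength moves down as the CP is approached, crosses the light cone and joins the density mode. They attributed this to the coupling to two-sigma states. The evidence is numerical and relies on the local potential approximation. It stops short of the CP, and the mode was later seen to become superluminal \cite{YKM2}. It has therefore been unclear whether any soft time-like strength survives in the full theory.

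A related effect is known for the pressure. Slow critical fluctuations make the heat capacity frequency dependent and enhance the bulk viscosity \cite{FB,Onuki}, also in QCD \cite{MS,SY,MSS}. Those treatments assume dynamic scaling or a relaxation equation for the critical modes.

In this paper we show that the sigma channel must contain soft time-like strength, using neither assumption. Theorem~\ref{t1} gives a power-law lower bound on it at a generic CP. Theorem~\ref{t2} treats the CPs at which the time-like weight diverges, and shows that this weight collapses to zero frequency. We then add dynamic scaling to follow the strength through the light cone.

\section{Method}

We consider the quark--meson model, or QCD itself, with
\[
K=H_0-\mu N-j\Sigma ,\qquad N=\sum_x n_x,\qquad \Sigma=\sum_x\sigma_x .
\]
Here $n_x$ is the quark number and $j$ is proportional to the quark mass. The operator $\sigma_x$ is the canonical sigma field in the model and $\bar qq$ in QCD. A spatial lattice of unit spacing serves as the regulator, and time is continuous. Constants may depend on the regulator, but exponents do not. We write $A\lesssim B$ if $|A|\le \mathrm{const}\times B$ uniformly near the CP, and $A\asymp B$ if the inequality holds both ways.

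For extensive operators we use the Kubo product
\[
(A,B)=\frac1V\int_0^{1/T}\!d\tau\,\langle e^{\tau K}A^\dagger e^{-\tau K}B\rangle_{\rm conn},\qquad \|A\|^2=(A,A).
\]
Operator inequalities are derived in a finite periodic volume $V$, and $V\to\infty$ is taken before any other limit. The map $LA=[K,A]$ is self-adjoint in this product. For Hermitian $A$, the Lehmann representation gives
\begin{equation}\label{dc}
\|LA\|^2=V^{-1}\langle[A,[K,A]]\rangle .
\end{equation}
Let $G(\omega,p)$ be the retarded sigma correlator, with positive static limit, and let $\rho_\sigma=\mathrm{Im}\,G/\pi$. The same representation gives
\begin{equation}\label{spec}
G(i\Omega,0)=\Big(\Sigma,\frac{L^2}{L^2+\Omega^2}\Sigma\Big)
=\int_0^\infty\! d\omega\,\frac{2\omega\rho_\sigma(\omega,0)}{\omega^2+\Omega^2}.
\end{equation}
The quantity of interest is the time-like weight below $\Omega$,
\[
I(\Omega)=\int_{0^+}^{\Omega}d\omega\,\frac{2\rho_\sigma(\omega,0)}{\omega}.
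\]

To a vector $v$ in the space of $g=(T,\mu,j)$ we assign the operator $X[v]=v^TK/T+v^\mu N+v^j\Sigma$. It is conserved when $v^j=0$. For an operator $A$ that does not depend on $g$, differentiation of the Gibbs state gives
\begin{equation}\label{duh}
(X[v],A)=v\cdot\nabla\langle A\rangle/V .
\end{equation}
Likewise $M(v,v')=(X[v],X[v'])$ is the Hessian of the pressure $P(g)$, whose gradient is $(s,n,\sigma)$. The chiral susceptibility at fixed entropy and quark densities is
\begin{equation}\label{cad}
\cad=\min_{v:\,v^j=1}M(v,v).
\end{equation}

We approach the CP, at $T_c>0$, through the one-phase region along any path that is not tangent to the line of CPs in $g$ space. The Ising operators $\phi$ and $e$ have dimensions \cite{Kos}
\[
\Delta=\tfrac12(1+\eta)=0.51815,\qquad \De=3-1/\nu=1.41263,
\]
so that $3-2\De=\alpha/\nu=0.175$. We make three assumptions. The first two are the usual statement of static universality \cite{Wegner}. They are not proved here from the Hamiltonian.

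\medskip\noindent
\textbf{(S1)} The pressure is $P=P_{\rm reg}(g)+P_I(h,t)$, up to the usual corrections to scaling. Here $P_I$ is the Ising scaling function, and the scaling fields $h(g)$, $t(g)$ are smooth with independent gradients. With subscripts denoting derivatives, this implies
\begin{gather*}
P_{I,h}\lesssim\xi^{-\Delta},\quad P_{I,t}\lesssim\xi^{-\De},\quad
P_{I,hh}\asymp\xi^{3-2\Delta},\quad P_{I,ht}\lesssim\xi^{3-\Delta-\De},\\
C_I\equiv P_{I,tt}-P_{I,ht}^2/P_{I,hh}\asymp\xi^{\alpha/\nu},\qquad |g-g_c|\lesssim\xi^{-1/\nu}.
\end{gather*}

\noindent
\textbf{(S2)} Static correlations on scales $1\ll\ell\lesssim\xi$ are those of the Ising theory, with non-universal amplitudes that are smooth in $g$. The densities $n$ and $\sigma$ contain $\phi$ with amplitudes proportional to $\partial_\mu h$ and $\partial_jh$. An observable of size $\ell$ with fluctuations of order one has an expansion in scaling operators, in which an operator of dimension $\Delta'$ has a coefficient of order $\ell^{\Delta'}$.

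\medskip\noindent
\textbf{(E)} No conserved quantity other than $K$ and $N$ overlaps with $\Sigma$. By \eqref{spec} and \eqref{cad}, this means $G(i0^+,0)=I(\infty)=\cad$.

\medskip
Our tool is the following inequality.

\begin{lemma}\label{l1}
For every Hermitian operator $Y$ and every $\Omega>0$,
\[
G(i\Omega,0)\le\|\Sigma-Y\|^2+\|LY\|^2/\Omega^2 .
\]
\end{lemma}

\begin{proof}
Put $S_1=L(L^2+\Omega^2)^{-1/2}$ and $S_2=\Omega(L^2+\Omega^2)^{-1/2}$. Then $G(i\Omega,0)=\|S_1\Sigma\|^2$ and $S_1\Sigma=S_1(\Sigma-Y)+S_2LY/\Omega$. Since $S_1^2+S_2^2=1$, the map $(A,B)\mapsto S_1A+S_2B$ is a contraction.
\end{proof}

For conserved $Y$ this is the Mazur--Suzuki bound \cite{Mazur}. Variational bounds of this type are standard \cite{LQSY}, and operators quadratic in conserved densities have been used to bound diffusion constants \cite{Prosen}. Bounding critical slowing down by static exponents goes back to work on kinetic Ising models \cite{Halperin}.

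We take $Y$ to be a ``two-sigma'' operator, the square of a block density. Let $\varrho$ be $n$ or $\sigma$, assumed to contain $\phi$. Let $\delta\varrho=\varrho-\varrho_c$, where the number $\varrho_c$ is its value at the CP under study. Fix a non-zero, smooth, radial function $f\ge0$ of compact support, and define
\[
Q=\sum_xq(x),\qquad q(x)=\ell^{2\Delta-6}\Big[\sum_yf\Big(\frac{x-y}{\ell}\Big)\delta\varrho_y\Big]^2 .
\]
Let $\Phi$ and $E$ be operators $X[v]$ with bounded $v$, for which $(dh(v),dt(v))$ equals $(1,0)$ and $(0,1)$ respectively. They represent $\sum\phi$ and $\sum e$.

\begin{lemma}\label{l2}
If $\ell$ and $\xi/\ell$ are large enough, then
\begin{equation}\label{exp}
Q=\mathrm{const}+A_\ell\,\ell^{\Delta}\Phi+U_\ell\,\ell^{\De}E+R,
\end{equation}
with $A_\ell\lesssim1$, $|U_\ell|\asymp1$ and $\|R\|^2\lesssim\ell^3$. Moreover,
\begin{equation}\label{slow}
\|LQ\|^2\lesssim\ell^{3-2z_\varrho},\qquad z_n=2-\eta/2,\qquad z_\sigma=1-\eta/2 .
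\end{equation}
\end{lemma}

\begin{proof}
The observable $q(x)$ has size $\ell$ and fluctuations of order one, so (S2) applies. The operator product expansion is $\phi(x)\phi(y)\supset\lambda_{\phi\phi e}|x-y|^{\De-2\Delta}e$, with $\lambda_{\phi\phi e}=1.052$ \cite{Kos}. For $1\ll\ell\ll\xi$, the coefficient $U_\ell$ therefore tends to a non-zero amplitude times
\[
\lambda_{\phi\phi e}\int d^3x\,d^3y\,f(x)f(y)|x-y|^{\De-2\Delta}>0 .
\]
Total derivatives drop out of the sum over $x$. All other Ising operators have dimension at least $3$. The connected correlator of the remainder of $q$ is thus $\lesssim(1+|x|/\ell)^{-6}$, and its sum over $x$ is $\lesssim\ell^3$. The operators $\Phi$ and $E$ differ from $\sum\phi$ and $\sum e$ by operators of bounded norm. These change $\|R\|$ by $O(\ell^{\De})$, which is smaller than $\ell^{3/2}$. This gives \eqref{exp}.

For \eqref{slow}, write $Q=\sum_{x,y}k_{x-y}\,\delta\varrho_x\delta\varrho_y$, where
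\[
k_y=\ell^{2\Delta-6}\sum_xf(x/\ell)f((x+y)/\ell).
\]
The kernel is even and supported in $|y|\lesssim\ell$. It is $O(\ell^{2\Delta-3})$, and each finite difference gains a factor $1/\ell$. Put $\psi_x=\sum_yk_{x-y}\delta\varrho_y$. By (S2), $\langle\delta\varrho_x\delta\varrho_y\rangle\lesssim(1+|x-y|)^{-2\Delta}$ for $|x-y|\lesssim\xi$. Hence, for neighbouring sites $x$ and $y$,
\begin{equation}\label{psi}
\langle\psi_x^2\rangle\lesssim\ell^{2\Delta},\qquad\langle(\psi_x-\psi_y)^2\rangle\lesssim\ell^{2\Delta-2}.
\end{equation}

If $\varrho$ is the canonical sigma field, then $[Q,[K,Q]]=4\sum_x\psi_x^2$. Equations \eqref{dc} and \eqref{psi} give $\|LQ\|^2\lesssim\ell^{2\Delta}=\ell^{3-2z_\sigma}$.

If $\varrho$ is $n$ or $\bar qq$, the $\varrho_x$ commute with one another and with all of $K$ except the quark hopping. The hopping is a sum of $O(V)$ bounded operators $B$. Each of them shifts $\varrho$ by a fixed vector $d$, with entries $\pm1$ on two neighbouring sites. Put $D_\pm=2d\cdot\psi\pm d\cdot k\,d$. Then $[Q,B]=BD_+=D_-B$, and so $[Q,[Q,B]]=D_-BD_+$. The Schwarz inequality gives
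\[
|\langle[Q,[Q,B]]\rangle|\le\|B\|_{\rm op}\big\{8\langle(d\cdot\psi)^2\rangle+2(d\cdot k\,d)^2\big\}.
\]
For $\varrho=\bar qq$ the right side is $\lesssim\ell^{2\Delta}$, as before. For $\varrho=n$, conservation of quark number forces the two entries of $d$ to be opposite. Then $d\cdot\psi=\psi_x-\psi_y$ and $d\cdot k\,d=2(k_0-k_{x-y})=O(\ell^{2\Delta-5})$. The right side is therefore $\lesssim\ell^{2\Delta-2}=\ell^{3-2z_n}$. Summing over $B$ in \eqref{dc} proves \eqref{slow}.
\end{proof}

\section{Result}

We begin with the thermodynamics of the CP. Let $J=\partial(h,t)/\partial(T,\mu)$ at the CP. Suppose first that $J\ne0$ and $\partial_\mu h\neq0$. The latter condition says that $n$ jumps across the first-order line.

Then $(h,t,j)$ are coordinates. Denote the coordinate vectors by $v_h,v_t,v_j$, the corresponding operators by $X_h,X_t,X_j$, and the entries of $M$ by $M_{hh}$ and so on. The operators $X_h$, $X_t$ and $\Sigma-X_j$ are conserved. We normalize $t$ so that, at the CP,
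\[
v_t=(1,\mu',0),\qquad v_j=(\dot T_c,\dot\mu_c,1).
\]
Here $\mu'=d\mu/dT$ is the slope of the first-order line, and a dot is the derivative with respect to $j$ along the line of CPs.

By (S1), $(s,n,\sigma)=\nabla P_{\rm reg}+P_{I,h}\nabla h+P_{I,t}\nabla t$. A derivative at fixed $h$ and $t$ acts only on the smooth factors. For bounded $v$ this gives
\[
M(v,v_j)=v\cdot(\dot s_c,\dot n_c,\dot\sigma_c)+O(\xi^{-\Delta}).
\]
In particular,
\begin{equation}\label{M}
M_{hj}=O(1),\qquad M_{tj}=b+O(\xi^{-\Delta}),\qquad M_{jj}=\chi_c+O(\xi^{-\Delta}),
\end{equation}
where
\begin{equation}\label{b}
b=\dot s_c+\mu'\dot n_c,\qquad \chi_c=\dot\sigma_c+\dot T_c\dot s_c+\dot\mu_c\dot n_c .
\end{equation}
Put $C=M_{tt}-M_{ht}^2/M_{hh}\asymp\xi^{\alpha/\nu}$. Asymptotically $C=c_V/T$, where $c_V$ is the heat capacity at fixed density. Since $M_{ht}/M_{hh}\lesssim\xi^{\Delta-\De}$, the minimum in \eqref{cad} is
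\begin{equation}\label{fisher}
\cad=M_{jj}-\frac{M_{hj}^2}{M_{hh}}-\frac{(M_{tj}-M_{hj}M_{ht}/M_{hh})^2}{C}
=\chi_c-\frac{b^2}{C}+O(\xi^{-\Delta}).
\end{equation}
This finite cusp is the familiar behaviour of a susceptibility at fixed densities \cite{Fisher}.

By the Clapeyron relation, $b=0$ means that a change of quark mass moves the CP exactly along the coexistence curve in the $(s,n)$ plane. This requires a tuning. We call the CP \emph{generic} if $J$, $\partial_\mu h$ and $b$ are all non-zero.

Our main result converts the static cusp into a statement about frequencies.

\begin{theorem}\label{t1}
Assume (S1) and (S2) at a generic CP, and put $\theta_n=\alpha/(z_n\nu)=0.088$. There are positive constants $\kappa,a,\Omega_0$, independent of $\xi$, such that
\begin{equation}\label{main}
G(i\Omega,0)\le\cad-\kappa\,b^2\,\Omega^{\theta_n}\qquad\text{for}\quad a\,\xi^{-z_n}\le\Omega\le\Omega_0 .
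\end{equation}
If (E) also holds, then with other such constants
\begin{equation}\label{weight}
I(\Omega)\ge\kappa'\,\Omega^{2\theta_n/(2-\theta_n)}\qquad\text{for}\quad a'\xi^{-z_n+\alpha/2\nu}\le\Omega\le\Omega_0' .
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma~\ref{l2} with $\varrho=n$, $\Phi=X_h$ and $E=X_t$. Both $\Phi$ and $E$ are conserved, so $LR=LQ$. Take $Y=\Sigma-X_j+\lambda R$ in Lemma~\ref{l1} and minimize over $\lambda$. This gives
\begin{equation}\label{var}
G(i\Omega,0)\le M_{jj}-\frac{(X_j,R)^2}{\|R\|^2+\|LQ\|^2/\Omega^2}.
\end{equation}

We need the overlap in the numerator. By \eqref{duh}, $(X_j,Q)$ is the derivative of $\langle q\rangle$ with respect to $j$ at fixed $h$ and $t$. The connected part of $\langle q\rangle$ is of order one. It depends on $j$ only through smooth amplitudes, so its derivative is $O(1)$. The disconnected part is a bounded factor times $\ell^{2\Delta}\langle\delta n\rangle^2$. Here $\langle\delta n\rangle\lesssim\xi^{-\Delta}$, and the derivative of $\langle\delta n\rangle$ is bounded. Thus $(X_j,Q)\lesssim\ell^\Delta$. Using \eqref{exp} and \eqref{M}, we find
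\begin{align*}
(X_j,R)&=(X_j,Q)-A_\ell\ell^\Delta M_{hj}-U_\ell\ell^{\De}M_{tj}\\
&=-U_\ell\,\ell^{\De}\big[b+O(\ell^{\Delta-\De})+O(\xi^{-\Delta})\big].
\end{align*}

Choose $\ell=\Omega^{-1/z_n}$. For small $\Omega_0$ and large $a$, Lemma~\ref{l2} applies and the square bracket exceeds $|b|/2$ in modulus. By \eqref{slow}, the denominator in \eqref{var} is $\lesssim\ell^3$. The fraction in \eqref{var} is therefore at least
\[
2\kappa b^2\ell^{2\De-3}=2\kappa b^2\ell^{-\alpha/\nu}=2\kappa b^2\Omega^{\theta_n}
\]
for some $\kappa>0$. By \eqref{fisher}, $M_{jj}-\cad\lesssim\xi^{-\alpha/\nu}\le a^{-\theta_n}\Omega^{\theta_n}$. For large $a$ this is below $\kappa b^2\Omega^{\theta_n}$, which proves \eqref{main}.

Under (E), Eq.~\eqref{spec} gives, for any $\Omega_1>0$,
\[
\cad-G(i\Omega_1,0)=\int_{0^+}^\infty\frac{\Omega_1^2\,dI(\omega)}{\omega^2+\Omega_1^2}
\le I(\Omega)+\cad\frac{\Omega_1^2}{\Omega^2}.
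\]
Set $\Omega_1=\epsilon\,\Omega^{2/(2-\theta_n)}$ and apply \eqref{main} at $\Omega_1$. We obtain
\[
I(\Omega)\ge(\kappa b^2\epsilon^{\theta_n}-\cad\epsilon^2)\,\Omega^{2\theta_n/(2-\theta_n)} .
\]
Since $\cad$ is bounded, the prefactor stays above a positive constant for a small fixed $\epsilon$. The condition $\Omega_1\ge a\xi^{-z_n}$ gives the range in \eqref{weight}.
\end{proof}

The exponent in \eqref{weight} is $0.0922$. At the lower end of the range, a weight of order at least $\xi^{-\alpha/\nu}$ lies below a frequency of order $\xi^{-1.89}$. This frequency is far smaller than the screening mass $1/\xi$. The bound persists as $\xi\to\infty$, where it holds for all small $\Omega$.

A massive pole would give $I(\Omega)=0$ at small $\Omega$, and the relaxational mode of Ref.~\cite{SS} gives $I(\Omega)\propto\Omega$. Both are incompatible with \eqref{weight}. The slope $\rho_\sigma(\omega,0)/\omega$, averaged over $0<\omega<\Omega$, grows at least like $\Omega^{-0.90}$.

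We turn to the case $J=0$. It occurs at every Ising CP with $\mu=0$, because $h$ and $t$ are even in $\mu$. The end point of the deconfinement transition for heavy quarks is an example. It also occurs at a turning point of the line of CPs as a function of the quark mass.

Suppose that $\partial_jh\ne0$ and $(\partial_Th,\partial_\mu h)\ne0$. At each state choose bounded vectors $v_1,v_2,v_3$ as follows. The first two span the $(T,\mu)$ plane, with $dh(v_1)=1$, $dh(v_2)=0$ and $|v_2|=1$. The third has $v_3^j=1$ and $dh(v_3)=0$. We suppose that $M(v_2,v_2)$ stays away from zero. At $\mu=0$ this is the quark number susceptibility.

\begin{theorem}\label{t2}
Assume (S1), (S2), (E) and the conditions just stated, with $J=0$. Then $I(\infty)\asymp\xi^{\alpha/\nu}$. For suitable constants $a$ and $\Omega_0$,
\[
1-\frac{I(\Omega)}{I(\infty)}\lesssim(\Omega\,\xi^{z_\sigma})^{-\alpha/(z_\sigma\nu)}
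\qquad\text{for}\quad a\,\xi^{-z_\sigma}\le\Omega\le\Omega_0 .
\]
\end{theorem}

\begin{proof}
Write $t_i=dt(v_i)$ and $X_i=X[v_i]$. Since $J=0$, we have $t_2\lesssim\xi^{-1/\nu}$. Since $dh$ and $dt$ are independent, $t_3$ stays away from zero. By (S1),
\begin{gather*}
M_{11}=P_{I,hh}[1+o(1)],\qquad M_{13}=t_3P_{I,ht}+O(\xi^{\alpha/\nu}),\\
M_{33}=t_3^2P_{I,tt}+O(1),\qquad M_{2i}=O(1).
\end{gather*}
Projecting $X_1$ out of $X_3$ leaves the squared norm $t_3^2C_I[1+o(1)]$. Projecting out $X_2$ as well changes this by $O(1)$. Hence $I(\infty)=\cad=t_3^2C_I[1+o(1)]\asymp\xi^{\alpha/\nu}$.

Now apply Lemma~\ref{l2} with $\varrho=\sigma$, $E=X_3/t_3$ and $\Phi=X_1-t_1E$. Since $\De>\Delta$, the expansion becomes
\[
Q=\mathrm{const}+A_\ell\ell^\Delta X_1+U'_\ell\ell^{\De}X_3+R,\qquad |U_\ell'|\asymp1 .
\]
Take $Y=\Sigma-X_3+(Q-A_\ell\ell^\Delta X_1)/(U'_\ell\ell^{\De})$. The operators $\Sigma-X_3$ and $X_1$ are conserved. Lemma~\ref{l1} with $\ell=\Omega^{-1/z_\sigma}$ therefore gives
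\[
G(i\Omega,0)\lesssim\ell^{-2\De}\big(\|R\|^2+\|LQ\|^2/\Omega^2\big)\lesssim\ell^{\alpha/\nu}.
\]
By \eqref{spec}, $I(\infty)-I(\Omega)\le2G(i\Omega,0)$. Dividing by $I(\infty)$ completes the proof.
\end{proof}

At such a CP the inverse propagator at $p=0$, $\omega\to0$ vanishes like $\xi^{-\alpha/\nu}$. Almost all of the time-like weight lies below a large multiple of $\xi^{-0.98}$. Thus a time-like mode of divergent strength becomes soft, in addition to the energy mode anticipated in Ref.~\cite{FO}. Mean-field theory misses it because its heat capacity $C_I$ stays finite.

We now return to a generic CP and follow the soft strength to finite momentum. This part needs more than the assumptions of the theorems. We work in the continuum, with conserved momentum and the dynamic scaling of model H, $z\approx3.05$ \cite{SS}. Following Refs.~\cite{FB,Onuki}, we take each fluid element to be in local equilibrium except for the critical fluctuations inside it.

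The response is then $\delta(s,n,\sigma)=M(\omega)\,\delta g$. The operator $X_j$ contains no relevant scaling operator, so at leading order only the $(h,t)$ block of $M$ depends on $\omega$. The constant $C$ is replaced by the complex heat capacity
\[
C(\omega)=C_0+\xi^{\alpha/\nu}F(-i\omega/\Gamma),\qquad \Gamma\propto\xi^{-z}.
\]
Here $C_0$ is the background, $F(0)>0$, and $F(x)\propto x^{-\theta}$ at large $x$, with $\theta=\alpha/(z\nu)\approx0.057$.

We consider $p\ll1/\xi$ and small frequencies of the order of the sound frequency or above. Heat conduction and shear viscosity are negligible there. With enthalpy density $w$ and fluid velocity $\vec u$, the linearized conservation laws are
\[
\partial_t(\delta s,\delta n)=-(s,n)\,\nabla\!\cdot\vec u,\qquad w\,\partial_t\vec u=-\nabla(s\,\delta T+n\,\delta\mu).
\]
They give $(\delta s,\delta n)=y\,(s,n)\,(r\cdot\delta g)$, where $r=(s,n,0)$ and $y=p^2/(w\omega^2)$. Equivalently, the $T$ and $\mu$ components of $[M(\omega)-y\,rr^{\mathsf T}]\,\delta g$ vanish. Its $j$ component is $\delta\sigma$.

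Hence $G=\delta\sigma/\delta j$ is the Schur complement of $M(\omega)-y\,rr^{\mathsf T}$. We evaluate it in the basis $v_h,v_t,v_j$, as in \eqref{fisher}, and obtain
\begin{align}
G(\omega,p)&\simeq\chi_c-y\,r_j^2-\frac{(b-y\,r_tr_j)^2}{C(\omega)-y\,r_t^2},\nonumber\\
\rho_\sigma(\omega,p)&\simeq\frac{(b-y\,r_tr_j)^2}{\pi}\,\frac{\mathrm{Im}\,C(\omega)}{|C(\omega)-y\,r_t^2|^2},\label{rho}
\end{align}
where $r_t=s+\mu'n$ and $r_j=s\dot T_c+n\dot\mu_c$. Apart from $C(\omega)$, every coefficient is fixed by the equation of state and its quark-mass dependence. Equation \eqref{rho} has three consequences.

First, at $p=0$ the spectral function is linear in $\omega$ below $\Gamma$. Above $\Gamma$, where $C(\omega)\simeq C_1(-i\omega)^{-\theta}$, it is nearly flat:
\[
\rho_\sigma(\omega,0)\simeq\frac{b^2}{\pi C_1}\sin\Big(\frac{\pi\theta}{2}\Big)\,\omega^{\theta}.
\]
Thus $I(\Gamma)\asymp\xi^{-\alpha/\nu}$. The weight found in Theorem~\ref{t1} has the correct power of $\xi$, and dynamic scaling lowers its frequency scale to $\xi^{-z}$.

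Second, the shoulder at $\omega\sim\Gamma$ does not move with $p$ as long as $y\,r_t^2\ll|C|$. This range includes the light cone, where $y=1/w$ and \eqref{rho} has no threshold. The shoulder is time-like for $p\ll\Gamma$ and space-like for $p\gg\Gamma$. Because its dispersion is flat, the crossing involves no superluminal propagation. It is the critical analogue of the relaxational Mountain mode of liquids \cite{Mountain}.

Third, the denominator vanishes on the phonon branch $w\omega^2C(\omega)=r_t^2p^2$. Its velocity is $c_s=r_t/\sqrt{wC(0)}\propto\xi^{-\alpha/2\nu}$. The shoulder joins the phonon at $p\sim\Gamma/c_s$, which lies within the range $p\ll1/\xi$. The damping of this branch defines the bulk viscosity $\zeta$ through $r_t^2/C(\omega)=r_t^2/C(0)-i\omega\zeta(\omega)$. It follows that
\[
\pi\rho_\sigma(\omega,0)\simeq(b/r_t)^2\,\omega\,\mathrm{Re}\,\zeta(\omega).
\]
This relation ties our continuum to the trace-channel peak of Ref.~\cite{MS}.

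The effect is enhanced for light quarks, as the following estimate shows. We use the Landau theory of a nearby tricritical point and ignore logarithms. Along the line of CPs, $\sigma_c\propto j^{1/5}$ and $\dot T_c\propto j^{-3/5}$, and the line is asymptotically tangent to the first-order line \cite{PS}. The regular part of the pressure then dominates \eqref{b}, so that
\[
b\simeq C_0\dot T_c,\qquad \chi_c\simeq C_0\dot T_c^{\,2}\propto j^{-6/5}.
\]
In particular $b\neq0$. The mean-field sigma meson has a squared mass $\propto\sigma_c^2$ and carries a weight of only $j^{-2/5}$. For the canonical field, Lemma~\ref{l1} with $Y=\Sigma$ gives $G(i\Omega,0)\le1/\Omega^2$. At the CP, most of the time-like weight must therefore lie at $\omega\lesssim j^{3/5}$, well below the mean-field mass $j^{1/5}$. This limit is approached very slowly, since it requires the singular part of $c_V$ to exceed the background.

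These results support the mechanism proposed in Ref.~\cite{YKM}, since the soft weight is detected by a two-sigma operator. They correct its scale and its character. The FRG loops contain undamped propagators with the screening mass \cite{YKM2}, so their two-sigma continuum opens at $2/\xi$. Conservation of quark number puts weight parametrically lower. Also, at a generic CP the soft strength in \eqref{rho} is a continuum. We do not claim that the sigma-meson peak itself moves to zero frequency there.

In the pion channel our trial operators have no overlap, because they are isoscalars. The argument forces no soft weight there, which is consistent with Ref.~\cite{YKM}.

\section{Summary}

We have bounded the zero-momentum sigma spectral function near the QCD CP with a variational inequality and a squared block density. Given static Ising universality and ergodicity, a generic CP has soft time-like weight that obeys the power-law bound \eqref{weight}. At a CP with $J=0$, in particular at $\mu=0$, the time-like weight diverges like $\xi^{\alpha/\nu}$ and collapses to zero frequency. Neither statement uses a truncation or a dynamic scaling hypothesis, although the constants in the bounds are not evaluated. With dynamic scaling added, Eq.~\eqref{rho} describes how the soft continuum crosses the light cone and joins the phonon mode.

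\begin{thebibliography}{99}
\bibitem{FH} K.~Fukushima, T.~Hatsuda, Rep. Prog. Phys. \textbf{74}, 014001 (2011).
\bibitem{FO} H.~Fujii, M.~Ohtani, Phys. Rev. D \textbf{70}, 014016 (2004).
\bibitem{SS} D.T.~Son, M.A.~Stephanov, Phys. Rev. D \textbf{70}, 056001 (2004).
\bibitem{KK} M.~Kitazawa, T.~Kunihiro, arXiv:2604.17764.
\bibitem{PRS} M.~Pradeep, J.V.~Roth, L.~von~Smekal, arXiv:2608.11065.
\bibitem{YKM} T.~Yokota, T.~Kunihiro, K.~Morita, arXiv:1611.06540; Prog. Theor. Exp. Phys. \textbf{2016}, 073D01 (2016).
\bibitem{YKM2} T.~Yokota, T.~Kunihiro, K.~Morita, Phys. Rev. D \textbf{96}, 074028 (2017).
\bibitem{FB} R.A.~Ferrell, J.K.~Bhattacharjee, Phys. Rev. A \textbf{31}, 1788 (1985).
\bibitem{Onuki} A.~Onuki, Phys. Rev. E \textbf{55}, 403 (1997).
\bibitem{MS} G.D.~Moore, O.~Saremi, JHEP \textbf{09}, 015 (2008).
\bibitem{SY} M.~Stephanov, Y.~Yin, Phys. Rev. D \textbf{98}, 036006 (2018).
\bibitem{MSS} M.~Martinez, T.~Sch\"afer, V.~Skokov, Phys. Rev. D \textbf{100}, 074017 (2019).
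\bibitem{Kos} F.~Kos, D.~Poland, D.~Simmons-Duffin, A.~Vichi, JHEP \textbf{08}, 036 (2016).
\bibitem{Wegner} F.J.~Wegner, Phys. Rev. B \textbf{5}, 4529 (1972); J.J.~Rehr, N.D.~Mermin, Phys. Rev. A \textbf{8}, 472 (1973).
\bibitem{Mazur} P.~Mazur, Physica \textbf{43}, 533 (1969); M.~Suzuki, Physica \textbf{51}, 277 (1971).
\bibitem{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer, H.-T.~Yau, Commun. Math. Phys. \textbf{244}, 455 (2004).
\bibitem{Prosen} T.~Prosen, Phys. Rev. E \textbf{89}, 012142 (2014); B.~Doyon, J. Stat. Phys. \textbf{186}, 25 (2022).
\bibitem{Halperin} B.I.~Halperin, Phys. Rev. B \textbf{8}, 4437 (1973).
\bibitem{Fisher} M.E.~Fisher, Phys. Rev. \textbf{176}, 257 (1968); R.B.~Griffiths, J.C.~Wheeler, Phys. Rev. A \textbf{2}, 1047 (1970).
\bibitem{Mountain} R.D.~Mountain, J. Res. Natl. Bur. Stand. \textbf{70A}, 207 (1966).
\bibitem{PS} M.S.~Pradeep, M.~Stephanov, Phys. Rev. D \textbf{100}, 056003 (2019).
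\end{thebibliography}
\end{document}
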